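\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\rKR}{\widetilde{\mathrm{KR}}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\BSpin}{\mathrm{BSpin}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
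\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Grassmannians and the Real spin orientation of $\mathrm{K}$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halladay and Kamel that the spin, spin$^c$, and Real orientations of topological $\mathrm{K}$-theory all come from one $C_2$-$E_\infty$-map $\MSpin^c_{\RR}\to\KU_{\RR}$. The Grassmannians of graded Hermitian spaces carry a strictly associative and commutative product, and the orientation sends a vector to the graph of Clifford multiplication by that vector. The only deep input is Atiyah's periodicity theorem. We use no operator algebras, no $\mathrm{KK}$-theory, and no previously known $E_\infty$-orientation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

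This paper proves the following theorem of Halladay and Kamel \cite[Theorem 1.1]{HK} using finite-dimensional linear algebra and Bott periodicity.

\begin{theorem}[Propositions \ref{p.ring}, \ref{p.underlying}, \ref{p.spin}, \ref{p.MU}, \ref{p.KR}, \ref{p.alpha}, and \ref{p.thom}]\label{main}
There is a map $\alpha\colon\MSpin^c_{\RR}\to\KU_{\RR}$ of $C_2$-$E_\infty$-ring spectra, whose target represents Atiyah's Real $\mathrm{K}$-theory, together with
\begin{enumerate}
\item an $E_\infty$-equivalence from $\MSpin^c$ to the underlying spectrum of $\MSpin^c_{\RR}$;
\item an $E_\infty$-map $\MSpin\to(\MSpin^c_{\RR})^{C_2}$;
\item a $C_2$-$E_\infty$-map $\MU_{\RR}\to\MSpin^c_{\RR}$.
\end{enumerate}
Composing these with $\alpha$ gives $E_\infty$-refinements of the Atiyah--Bott--Shapiro orientations $\MSpin^c\to\KU$ and $\MSpin\to\KU_{\RR}^{C_2}\simeq\KO$, and a $C_2$-$E_\infty$-refinement of the standard Real orientation $\MU_{\RR}\to\KU_{\RR}$.
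\end{theorem}

The construction is as follows. A subspace of a graded Hermitian space $H$ is the same thing as a pair $(A,D)$, where $A\subset H$ is a graded subspace and $D$ is an odd self-adjoint operator on $A$. Such pairs can be multiplied:
\[
(A,D)\cdot(A',D')=(A\otimes A',\,D\otimes1+1\otimes D').
\]
We index our spectra on \emph{complex} vector spaces $W$. Each of these has a canonical spinor module $\Lambda W$, and Clifford multiplication $c$ on it takes sums to the product above. The $W$th space of $\KU_{\RR}$ is the Grassmannian of $\Lambda W\otimes\Sym W$. A point in the $W$th space of $\MSpin^c_{\RR}$ is represented by a vector $w\in W$ and an embedding $\phi\colon\Lambda W\to\Lambda W\otimes\Sym W$, and the orientation is
\[
\alpha[\phi,w]=\big(\phi(\Lambda W),\ \phi\,c(w)\,\phi^{-1}\big).
\]

\begin{remark}
The proof in \cite{HK} adds Real structures to Joachim's $C^*$-algebraic construction \cite{Joachim}, and takes the multiplicativity of the orientation from that paper. It identifies the target using $\mathrm{KK}$-theory, through theorems of Trout and Kasparov. It identifies the Thom spectra using Kuiper's theorem, a computation of the fixed points of Real $\U(n)$-bundles, and a Quillen equivalence between two categories of $C_2$-spectra. None of these steps occurs below. Our target is the classical sequence of spaces $\ZZ\times\BU$ joined by Bott maps, and the maps (1)--(3) all come from one formula, applied to three subgroups of $\Spin^c(W)$. Remark \ref{r.compare} explains why the source is nevertheless equivalent to the spectrum of \cite{HK}.
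\end{remark}

\begin{remark}
The ingredients have a history. The idea of moving the Bott element around by a contractible space of isometries is Joachim's \cite{Joachim}, and the Real structure on $\Spin^c$ is the one used in \cite{Atiyah,HK}. Finite-rank operator models of $\mathrm{K}$-theory go back to Segal \cite{SegalK}; graded and Real versions appear in \cite{HST,GM}. Lemmas \ref{l.graph} and \ref{l.product} are matrix forms of the passage from operators to projections and of the product in the spectral picture of $\mathrm{K}$-theory \cite{HG}. From Schwede we take the use of symmetric algebras as multiplicative universes \cite[Section 6.3]{Global} and the functor $\Psi$ below \cite[Section 2]{Lectures}. The contribution here is to combine these ideas over complex indexing spaces, where Clifford-linear $\mathrm{K}$-theory and its analysis are not needed.
\end{remark}

\begin{remark}
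There are other approaches to parts of Theorem \ref{main}. Ando, Hopkins, and Rezk \cite{AHR} obtain the $E_\infty$ spin orientation by obstruction theory. Aretz \cite{Aretz} obtains the two nonequivariant orientations without functional analysis, from a lax symmetric monoidal $\mathrm{K}$-theory functor on a Morita $\infty$-category of super Banach algebras \cite{AS}. Quinn and Zhu \cite{QZ} study structured Real orientations through equivariant Thom spectra, and Schwede \cite{RealGlobal} develops a Real-global form of Joachim's $\mathrm{K}$-theory spectrum. We do not use these results.
\end{remark}

\subsection{Overview of the paper}
Section \ref{s.prelim} fixes conventions. Section \ref{s.MSpin} defines $\MSpin^c_{\RR}$ and identifies its underlying spectrum. Sections \ref{s.fixed} and \ref{s.MU} give the maps from $\MSpin$ and $\MU_{\RR}$. Section \ref{s.KR} multiplies Grassmannians, defines $\KU_{\RR}$ and $\alpha$, and computes the resulting Thom classes.

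\section{Preliminaries}\label{s.prelim}

All spaces are compactly generated and weak Hausdorff. We write $C_2$-actions as $x\mapsto\bar x$, and $C_2$ acts on spaces of maps by conjugation.

\subsection{Real structures and spinors}

A \emph{Real Hermitian space} is a complex inner product space with an antiunitary involution. The letter $W$ denotes a finite-dimensional one. The letter $V$ denotes a finite-dimensional orthogonal $C_2$-representation; then $V_{\CC}=V\oplus iV$ is a Real Hermitian space.

The letter $H$ denotes a \emph{graded} Real Hermitian space $H^+\oplus H^-$ of at most countable dimension. We never complete $H$, and a space built from $H$ is topologized as the union of the spaces built from its finite-dimensional graded Real subspaces. An \emph{embedding} is a complex linear isometry that preserves the grading. Tensor products of graded spaces and operators obey the Koszul sign rule. In particular, if $D$ and $D'$ are odd and self-adjoint, then $D\otimes1$ and $1\otimes D'$ are odd, self-adjoint, and anticommute.

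Grade the exterior algebra $\Lambda W$ by parity, and regard the symmetric algebra $\Sym W$ as even. Give them the inner products defined by determinants and permanents, and put
\[
H_W=\Lambda W\otimes\Sym W,\qquad e_W\colon\Lambda W\to H_W,\quad a\mapsto a\otimes1.
\]
Multiplication gives unitary identifications $\Lambda W\otimes\Lambda W'=\Lambda(W\oplus W')$ and $H_W\otimes H_{W'}=H_{W\oplus W'}$. They are natural, Real, associative, unital, and symmetric, and they identify $e_W\otimes e_{W'}$ with $e_{W\oplus W'}$. If $W\neq0$, then both $H_W^+$ and $H_W^-$ are infinite-dimensional.

For $w\in W$, let $c(w)=(w\wedge-)+(w\wedge-)^*$, an odd self-adjoint operator on $\Lambda W$. For $w'\in W'$ and unitary $u\colon W\to W'$, we have $c(w)^2=|w|^2$ and
\begin{equation}\label{e.c}
\overline{c(w)}=c(\bar w),\qquad c(uw)=(\Lambda u)c(w)(\Lambda u)^{-1},\qquad c(w+w')=c(w)\otimes1+1\otimes c(w').
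\end{equation}
The map $c$ identifies the complex Clifford algebra of the Euclidean space $W$ with $\End(\Lambda W)$ \cite[Section 5]{ABS}. So $\Spin^c(W)$ is the group of even unitary operators on $\Lambda W$ generated by $\U(1)$ and the products $c(w_1)c(w_2)$ with $|w_1|=|w_2|=1$. It is stable under conjugation, and it acts on $W$ by the rule
\begin{equation}\label{e.g}
c(gw)=g\,c(w)\,g^{-1}.
\end{equation}

\subsection{Equivariant ring spectra}

\begin{definition}\label{d.ring}
A \emph{Real ring spectrum} $Y$ assigns a pointed $C_2$-space $Y(W)$ to each $W$. The assignment is a continuous functor of unitary isomorphisms, with $\overline{u_*y}=\bar u_*\bar y$. It comes with natural $C_2$-maps
\[
Y(W)\wedge Y(W')\to Y(W\oplus W'),\qquad\eta\colon S^W\to Y(W).
\]
The product must be associative and commutative, with unit $\eta(0)\in Y(0)$, and must satisfy $\eta(w)\cdot\eta(w')=\eta(w+w')$.
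\end{definition}

The same definition, with representations $V$ and their linear isometric isomorphisms, describes commutative orthogonal $C_2$-ring spectra \cite{MM}. As in \cite{HHR,HK}, these are our $C_2$-$E_\infty$-ring spectra, and a $C_2$-$E_\infty$-map is a map in their homotopy category. A Real ring spectrum $Y$ yields one by
\[
(\Psi Y)(V)=\map_*(S^{iV},Y(V_{\CC})).
\]
The product smashes two maps together and then multiplies in $Y$. The unit is adjoint to $\eta\colon S^V\wedge S^{iV}\to Y(V_{\CC})$. If $Y\to Y'$ is a weak $C_2$-equivalence at each $W\neq0$, then $\Psi Y\to\Psi Y'$ is one at each $V\neq0$, and so is a stable equivalence.

Let $R$ be a commutative orthogonal $C_2$-ring spectrum, and let $\rho$ be the regular representation. For a finite pointed $C_2$-complex $X$,
\begin{equation}\label{e.coh}
\widetilde R^{V}(X)=\colim_k\,[X\wedge S^{k\rho},R(V\oplus k\rho)]^{C_2}.
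\end{equation}
The underlying spectrum of $R$ is its restriction to trivial representations. The $E_\infty$-ring $R^{C_2}$ is obtained by taking levelwise fixed points of a fibrant replacement on trivial representations. It therefore receives a natural ring map from $V\mapsto R(V)^{C_2}$. It represents the restriction of $R^*$ to spaces with trivial action.

\subsection{The classical Thom spectra}

Given a right $G$-space $Z$ and a pointed left $G$-space $S$, let $B(Z,G,S)$ be the realization of the bar construction $[k]\mapsto(Z\times G^k)_+\wedge S$. We use the standard multiplicative models \cite{May,Lectures}:
\begin{gather*}
\MSpin(V)=B(*,\Spin(V),S^V),\qquad\MSpin^c(V)=B(*,\Spin^c(V),S^V),\\
\MU_{\RR}=\Psi\big(W\mapsto B(*,\U(W),S^W)\big).
\end{gather*}
In the first line $V$ has trivial action. In each case the product is induced by direct sum, and the unit is the inclusion of the $0$-simplices.

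\section{A model for Real spin bordism}\label{s.MSpin}

Let $E(W)$ be the space of embeddings $\Lambda W\to H_W$. The group $\Spin^c(W)$ acts freely on it by precomposition. If $W\neq0$, then $E(W)$ is a product of two infinite complex Stiefel manifolds, and $E(W)^{C_2}$ is a product of two infinite real Stiefel manifolds. Both spaces are then contractible.

\begin{definition}
Let $M(W)=E(W)_+\wedge_{\Spin^c(W)}S^W$, with
\begin{align*}
\overline{[\phi,w]}&=[\bar\phi,\bar w],& u_*[\phi,w]&=[H_u\,\phi\,(\Lambda u)^{-1},uw],\\
[\phi,w]\cdot[\phi',w']&=[\phi\otimes\phi',w+w'],& \eta(w)&=[e_W,w].
\end{align*}
Set $\MSpin^c_{\RR}=\Psi M$.
\end{definition}

\begin{proposition}\label{p.ring}
$M$ is a Real ring spectrum, so $\MSpin^c_{\RR}$ is a $C_2$-$E_\infty$-ring spectrum.
\end{proposition}

\begin{proof}
Let $g\in\Spin^c(W)$ and $g'\in\Spin^c(W')$. By \eqref{e.c} and \eqref{e.g}, the operators $\bar g$, $(\Lambda u)g(\Lambda u)^{-1}$, and $g\otimes g'$ lie in the appropriate spin$^c$ groups. They act on vectors by $w\mapsto\overline{g\bar w}$, by $ugu^{-1}$, and by $g\oplus g'$. Hence the formulas descend to orbits. The axioms hold because $\Lambda$ and $H$ are symmetric monoidal functors, $e$ is a monoidal natural transformation, and all of them commute with conjugation.
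\end{proof}

Suppose that $G\subset\Spin^c(W)$ is a closed subgroup and that $Z\subset E(W)$ and $S\subset S^W$ are $G$-invariant. Then we have maps
\begin{equation}\label{e.zigzag}
B(*,G,S)\xleftarrow{\ p\ }B(Z,G,S)\xrightarrow{\ q\ }M(W),\qquad q(\phi,g_1,\dots,g_k,w)=[\phi,g_1\cdots g_kw],
\end{equation}
where $p$ collapses $Z$. We will use \eqref{e.zigzag} three times. Each time, the middle terms form a ring spectrum, with product given by $\otimes$ on $Z$ and $G$ and by $+$ on $S$, and with unit given by the $0$-simplices $(e_W,w)$. The formulas show that $p$ and $q$ respect isomorphisms, products, and units.

\begin{lemma}\label{l.p}
If $Z$ is contractible, then $p$ is a weak equivalence. If moreover $G$, $Z$, and $S$ are stable under conjugation and $Z^{C_2}$ is contractible, then $p$ is a weak $C_2$-equivalence. Here $S$ is assumed to be a representation sphere.
\end{lemma}

\begin{proof}
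The map $p$ is an equivalence in each simplicial degree. The degeneracies are cofibrations, since $G$ is a Lie group, so $p$ realizes to an equivalence \cite[Appendix A]{SegalC}. Fixed points commute with realization, and the same argument applies to $B(Z^{C_2},G^{C_2},S^{C_2})$.
\end{proof}

For the rest of this section and the next, $V$ has trivial action. The inclusion $V\subset V_{\CC}$ gives $\Spin^c(V)\subset\Spin^c(V_{\CC})$, and this subgroup fixes $iV$ pointwise.

\begin{proposition}\label{p.underlying}
The underlying $E_\infty$-ring spectrum of $\MSpin^c_{\RR}$ is equivalent to $\MSpin^c$.
\end{proposition}

\begin{proof}
Let $N^c(V)=B(E(V_{\CC}),\Spin^c(V),S^V)$. By Lemma \ref{l.p}, the map $p\colon N^c\to\MSpin^c$ is a stable equivalence of commutative ring spectra. The map
\[
N^c(V)\wedge S^{iV}=B(E(V_{\CC}),\Spin^c(V),S^{V_{\CC}})\xrightarrow{\ q\ }M(V_{\CC})
\]
is adjoint to a ring map $j\colon N^c(V)\to(\Psi M)(V)$.

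Let $n=\dim V\geq2$. Since $E(V_{\CC})$ is contractible, $q$ is the map of Thom spaces over $\BSpin^c(n)\to\BSpin^c(2n)$. The fiber of the latter map is $\SO(2n)/\SO(n)$, so that map is $n$-connected. By the Thom isomorphism, $q$ is $3n$-connected. The space $N^c(V)$ is $(n-1)$-connected, so Freudenthal's theorem shows that $j$ is $(2n-1)$-connected at $V$. Hence $j$ is a stable equivalence.
\end{proof}

\begin{remark}\label{r.compare}
Although Theorem \ref{main} does not require it, our $\MSpin^c_{\RR}$ is equivalent to the $C_2$-$E_\infty$-ring $R$ of \cite{HK}. Restricting $R$ to Real Hermitian spaces gives a Real ring spectrum $i^*R$. The structure maps define a ring map $R\to\Psi i^*R$. It is a stable equivalence, because on homotopy groups it compares the colimits over two complete universes. Now $i^*R$ is defined just as $M$ is, with $E(W)$ replaced by the even unitary group $E'(W)$ of a Hilbert space.

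For $W\neq0$, consider an involution in $\Spin^c(W)\rtimes C_2$ that does not lie in $\Spin^c(W)$. Its fixed points in $E(W)$ or $E'(W)$ are the even isometries that intertwine two given antiunitary involutions. They form a product of two infinite real Stiefel manifolds in the first case, and of two orthogonal groups of real Hilbert spaces in the second. These are contractible, so $E(W)$ and $E'(W)$ are both universal Real $\Spin^c(W)$-bundles \cite{LM}. The two projections from $E(W)\times E'(W)$ therefore connect $M$ and $i^*R$ by ring maps that are $C_2$-equivalences at each $W\neq0$.
\end{remark}

\section{The map from spin bordism to the fixed points}\label{s.fixed}

\begin{proposition}\label{p.spin}
There is an $E_\infty$-map $\MSpin\to(\MSpin^c_{\RR})^{C_2}$ lifting the usual map $\MSpin\to\MSpin^c$.
\end{proposition}

\begin{proof}
By \eqref{e.c}, conjugation fixes $c(v)$ for $v\in V$, so it fixes $\Spin(V)$ pointwise. Hence
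\[
N(V)=B(E(V_{\CC})^{C_2},\Spin(V),S^V)
\]
is defined, and these spaces form a ring subspectrum of $N^c$. By Lemma \ref{l.p}, the map $p\colon N\to\MSpin$ is a stable equivalence. If $\bar\phi=\phi$, $v\in V$, and $y\in iV$, then $\overline{[\phi,v+y]}=[\phi,v+\bar y]$. So $j$ carries $N(V)$ into $(\Psi M)(V)^{C_2}$, which gives a ring map $N\to(\Psi M)^{C_2}$.
\end{proof}

\section{The map from Real bordism}\label{s.MU}

\begin{proposition}\label{p.MU}
There is a $C_2$-$E_\infty$-map $\MU_{\RR}\to\MSpin^c_{\RR}$.
\end{proposition}

\begin{proof}
Given $u\in\U(W)$, choose $g\in\Spin(W)$ covering $u\in\SO(W)$. By \eqref{e.c} and \eqref{e.g}, the unitary operator $g^{-1}\Lambda u$ commutes with every $c(w)$, so it is a scalar. Thus $u\mapsto\Lambda u$ embeds $\U(W)$ in $\Spin^c(W)$, compatibly with the actions on $W$. This embedding is natural and respects conjugation and direct sums. So \eqref{e.zigzag} gives maps of Real ring spectra
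\[
B(*,\U(W),S^W)\xleftarrow{\ p\ }B(E(W),\U(W),S^W)\xrightarrow{\ q\ }M(W).
\]
By Lemma \ref{l.p}, $p$ is a weak $C_2$-equivalence for $W\neq0$. Apply $\Psi$.
\end{proof}

\section{The orientation of Real $\mathrm{K}$-theory}\label{s.KR}

\subsection{Multiplying Grassmannians}

Let $F(H)$ be the set of pairs $(A,D)$, where $A\subset H$ is a finite-dimensional graded complex subspace and $D$ is an odd self-adjoint operator on $A$. Its basepoint is the pair with $A=0$. Conjugation acts on $F(H)$, and an embedding $\phi$ acts by $\phi_*(A,D)=(\phi A,\phi D\phi^{-1})$.

\begin{lemma}\label{l.graph}
For finite-dimensional $H$, the formula
\[
L(A,D)=\{a+Da\mid a\in A^+\}\oplus(H^-\ominus A^-)
\]
defines a $C_2$-equivariant bijection from $F(H)$ to the Grassmannian $\Gr(H)$ of all complex subspaces of $H$. Use it to topologize $F(H)$. Then
\[
h\colon F(H)\to\End(H)^2,\qquad h(A,D)=(e^{-D^2},De^{-D^2}),
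\]
is a homeomorphism onto its image. Here functions of $D$ are extended by zero on $A^\perp$.
\end{lemma}

\begin{proof}
Given $L\subset H$, let $A^+$ be its projection to $H^+$, and let $A^-=H^-\ominus(L\cap H^-)$. Then $L\ominus(L\cap H^-)$ is the graph of a unique map $T\colon A^+\to A^-$. Setting $D=T+T^*$ gives the inverse bijection.

Let $\varepsilon$ be the grading involution, so that $(\varepsilon+D)^2=1+D^2$ on $A$. The orthogonal projections onto $L=L(A,D)$ and $H^-$ satisfy
\[
P_L-P_{H^-}=(\varepsilon+D)^{-1}=\varepsilon(1+D^2)^{-1}+D(1+D^2)^{-1}.
\]
Indeed, both sides vanish on $A^\perp$, and they agree on $(\varepsilon+D)A^+=L\cap A$ and on its orthogonal complement $(\varepsilon+D)A^-$ in $A$. Taking even and odd parts shows that $(1+D^2)^{-1}$ and $D(1+D^2)^{-1}$ depend continuously on $L$. By the Stone--Weierstrass theorem, so does $f(D)$ for every continuous function $f$ on $\RR$ that vanishes at infinity. Thus $h$ is continuous. It is injective because $e^{-D^2}$ has image $A$ and is invertible there. Finally, $\Gr(H)$ is compact.
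\end{proof}

Since $h(\phi_*x)=\phi\,h(x)\,\phi^*$, the point $\phi_*x$ is jointly continuous in $\phi$ and $x$. For infinite-dimensional $H$, we give $F(H)$ the topology of the union.

\begin{lemma}\label{l.product}
The formula $(A,D)\cdot(A',D')=(A\otimes A',D\otimes1+1\otimes D')$ defines a continuous $C_2$-map $F(H)\wedge F(H')\to F(H\otimes H')$. This product is natural for embeddings, associative, and commutative, with unit $(\CC,0)\in F(\CC)$.
\end{lemma}

\begin{proof}
The algebraic properties are those of the graded tensor product. For continuity we may assume that $H$ and $H'$ are finite-dimensional. We have $(D\otimes1+1\otimes D')^2=D^2\otimes1+1\otimes D'^2$. So if $h(x)=(r,s)$ and $h(x')=(r',s')$, then
\[
h(x\cdot x')=(r\otimes r',\ s\otimes r'+r\otimes s').
\]
Now apply Lemma \ref{l.graph}.
\end{proof}

\subsection{Real $\mathrm{K}$-theory}

Let $X$ be a finite pointed $C_2$-complex. A pointed $C_2$-map $f\colon X\to F(H)$ lands in $F(H_0)=\Gr(H_0)$ for some finite-dimensional $H_0$, so it defines a Real vector bundle $L_f$ on $X$. Put
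\[
[f]=[L_f]-[H_0^-]\in\rKR(X).
\]
Enlarging $H_0$ adds the same trivial bundle to both terms, so $[f]$ is well defined.

We use two classical facts.
\begin{itemize}
\item \emph{Classification of Real bundles} \cite{Edelson}. If $H^+$ and $H^-$ are infinite-dimensional, then $F(H)\cong\bigcup_n\Gr(\CC^n\oplus\CC^n)$ is $\ZZ\times\BU$ with complex conjugation, and $f\mapsto[f]$ is a bijection $[X,F(H)]^{C_2}\to\rKR(X)$.
\item \emph{Periodicity} \cite[Section 2]{Atiyah}. Multiplication by the exterior algebra class $\lambda_W\in\rKR(S^W)$ is an isomorphism $\rKR(X)\to\rKR(X\wedge S^W)$. Accordingly, $\rKR{}^n(X)=\rKR(X\wedge S^{i\RR^n})$ for $n\geq0$.
\end{itemize}

Let $\xi$ be a Euclidean $C_2$-vector bundle over a finite $C_2$-complex. Let $A$ be a graded Real Hermitian bundle over the same base, with an equivariant action $c$ of $\xi$ by odd self-adjoint operators satisfying $c(v)^2=|v|^2$. Write $d(A,c)\in\rKR(\Th\xi)$ for the \emph{difference class} of \cite{ABS}. It is defined by the bundles $A^+$ and $A^-$ on the disc bundle of $\xi$, and the isomorphism $c\colon A^+\to A^-$ on the sphere bundle.\footnote{Replacing $c(v)$ by $c(v)\varepsilon$ gives the convention $c(v)^2=-|v|^2$ of \cite{ABS}, and does not change the map $A^+\to A^-$.} For example, $\lambda_W=d(\Lambda W,c)$.

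\begin{lemma}\label{l.classes}\leavevmode
\begin{enumerate}
\item For $f\colon X\to F(H)$ and $f'\colon X'\to F(H')$, the class $[f\cdot f']\in\rKR(X\wedge X')$ is the external product $[f][f']$.
\item If $A$ is a graded Real subbundle of the trivial bundle with fiber $H$, then $v\mapsto(A_x,c(v))$, for $v\in\xi_x$, defines a pointed $C_2$-map $f\colon\Th\xi\to F(H)$ with $[f]=d(A,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\rKR(X\wedge X')\to\KR(X\times X')$ is injective, so we may ignore basepoints. A graded Real subbundle $A\subset X\times H$ gives a map $x\mapsto(A_x,0)$ with class $[A^+]-[A^-]$. After enlarging $H$, every class arises in this way, so $f$ is homotopic to such a map; likewise for $f'$. The product of two such maps is given by the subbundle $A\otimes A'$.

(2) We may assume that $H$ is finite-dimensional. The map $f$ is continuous at infinity because $h(f(v))=e^{-|v|^2}(P_{A_x},c(v))$ tends to zero. Identify the open disc bundle with $\xi$ by $v\mapsto v/\sqrt{1-|v|^2}$, and let $Q=H^-\ominus A^-$. Over the closed disc bundle, $L_f$ is the image of the isometry
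\[
A^+\oplus Q\to H,\qquad(a,b)\mapsto\sqrt{1-|v|^2}\,a+c(v)a+b.
\]
Over the sphere bundle, this isometry is the isomorphism $c(v)\oplus1$ onto $A^-\oplus Q=H^-$. Hence $[L_f]-[H^-]=d(A,c)$.
\end{proof}

In particular, $\kappa(w)=(\Lambda W,c(w))$ defines a pointed map $\kappa\colon S^W\to F(\Lambda W)$ with class $\lambda_W$. Equations \eqref{e.c} and \eqref{e.g} say that
\begin{equation}\label{e.kappa}
\begin{aligned}
\kappa(\bar w)&=\overline{\kappa(w)},&\qquad\kappa(uw)&=(\Lambda u)_*\kappa(w),\\
\kappa(w+w')&=\kappa(w)\cdot\kappa(w'),&\kappa(gw)&=g_*\kappa(w).
\end{aligned}
\end{equation}

\begin{definition}
Let $K(W)=F(H_W)$, with the product of Lemma \ref{l.product} and the unit $\eta=(e_W)_*\kappa$. By \eqref{e.kappa}, this is a Real ring spectrum. Set $\KU_{\RR}=\Psi K$.
\end{definition}

\begin{proposition}\label{p.KR}
The $C_2$-$E_\infty$-ring spectrum $\KU_{\RR}$ represents Atiyah's Real $\mathrm{K}$-theory with its usual products. In particular, its underlying spectrum is $\KU$, and $\KU_{\RR}^{C_2}\simeq\KO$.
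\end{proposition}

\begin{proof}
For $V\neq0$, the classification of Real bundles gives
\[
[X,(\Psi K)(V)]^{C_2}=[X\wedge S^{iV},F(H_{V_{\CC}})]^{C_2}=\rKR(X\wedge S^{iV}).
\]
By Lemma \ref{l.classes}, the product of $\Psi K$ induces the usual product on these groups, and the structure map from level $V$ to level $V\oplus V'$ induces multiplication by $\lambda_{V'_{\CC}}$. By periodicity, every map in the colimit \eqref{e.coh} is then an isomorphism. So the cohomology theory represented by $\Psi K$ is $\KR^*$, with its usual products and suspension isomorphisms. The last assertion follows because $\KR^*(C_2\times X)=\KU^*(X)$, and $\KR^*(X)=\KO^*(X)$ when the action on $X$ is trivial.
\end{proof}

\subsection{The orientation and its Thom classes}

\begin{proposition}\label{p.alpha}
The formula $\alpha[\phi,w]=\phi_*\kappa(w)$ defines a map of Real ring spectra $M\to K$, and hence a $C_2$-$E_\infty$-map $\alpha\colon\MSpin^c_{\RR}\to\KU_{\RR}$.
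\end{proposition}

\begin{proof}
The formula is continuous and preserves basepoints. By \eqref{e.kappa},
\begin{align*}
(\phi g)_*\kappa(w)&=\phi_*\kappa(gw),\\
\bar\phi_*\kappa(\bar w)&=\overline{\phi_*\kappa(w)},\\
\big(H_u\,\phi\,(\Lambda u)^{-1}\big)_*\kappa(uw)&=(H_u)_*\phi_*\kappa(w),\\
(\phi\otimes\phi')_*\kappa(w+w')&=\phi_*\kappa(w)\cdot\phi'_*\kappa(w').
\end{align*}
These say that $\alpha$ is well defined, equivariant, natural, and multiplicative. It preserves units by the definition of the unit of $K$.
\end{proof}

It remains to identify the three orientations, which we do by computing their Thom classes.

\begin{proposition}\label{p.thom}
Compose $\alpha$ with the maps of Propositions \ref{p.underlying}, \ref{p.spin}, and \ref{p.MU}. The resulting maps $\MSpin^c\to\KU$ and $\MSpin\to\KO$ induce the Atiyah--Bott--Shapiro Thom classes, and $\MU_{\RR}\to\KU_{\RR}$ induces Atiyah's Thom classes of Real vector bundles.
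\end{proposition}

\begin{proof}
Each of the three maps comes from \eqref{e.zigzag}. Let $P$ be a principal $G$-bundle over a finite complex $X$, Real in the case of $\MU_{\RR}$. Since $p$ is an equivalence, its classifying map lifts to $B(Z,G,*)$. The lift gives a $G$-map $P\to B(Z,G,G)\to Z\subset E(W)$, and hence an embedding of $P\times_G\Lambda W$ in $X\times H_W$. By the definition of $\alpha$, the composite
\[
\Th(P\times_GW)\to M(W)\xrightarrow{\ \alpha\ }K(W)
\]
is the map of Lemma \ref{l.classes}(2) for this subbundle. Its class is therefore
\begin{equation}\label{e.thom}
d(P\times_G\Lambda W,\,c).
\end{equation}
For $G=\U(W)$, this is the exterior algebra class of the Real bundle $P\times_GW$, which is Atiyah's Thom class \cite[Section 2]{Atiyah}.

Next let $G=\Spin(n)$, $W=\CC^n$, and $\xi=P\times_G\RR^n$. Then \eqref{e.thom} lies in
\[
\rKR(\Th\xi\wedge S^{i\RR^n})=\widetilde{\KO}{}^n(\Th\xi).
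\]
Thom classes are stable, so we may assume that $n$ is a positive multiple of $8$. The real Clifford algebra of $\RR^n$ is then the graded algebra $\End_{\RR}(\Delta)$, where $\Delta$ is the real spinor module. Hence $\Lambda\RR^n\cong\Delta\otimes\Delta'$ for a graded Euclidean space $\Delta'$, with $c(v)=c_\Delta(v)\otimes1$ for $v\in\RR^n$. For $y\in i\RR^n$, the odd operator $c(y)$ anticommutes with all the $c(v)$. It therefore has the form $1\otimes c'(y)$ on $\Delta_{\CC}\otimes\Delta'_{\CC}$. The group $G$ acts only on the first factor, so Lemma \ref{l.classes} factors \eqref{e.thom} as
\[
t_\xi\cdot\delta,\qquad t_\xi=d(P\times_G\Delta_{\CC},c_\Delta)\in\widetilde{\KO}{}^0(\Th\xi),\qquad\delta=d(\Delta'_{\CC},c')\in\KO^n(*).
\]
The class $t_\xi$ is the Thom class of \cite[Section 12]{ABS}, and $\delta$ does not depend on $\xi$. When $X$ is a point, $t_\xi$ is the periodicity generator $b\in\KO^{-n}(*)$, and \eqref{e.thom} is $\lambda_{\CC^n}$, which is the suspension of $1$. So $\delta=b^{-1}$. Thus \eqref{e.thom} is the Atiyah--Bott--Shapiro class, moved to degree $n$ by periodicity.

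For $G=\Spin^c(n)$, the same argument applies after forgetting the Real structures. In that case $P\times_G\Delta_{\CC}$ is the complex spinor bundle of $\xi$, and $t_\xi$ is its Atiyah--Bott--Shapiro class in $\KU$-theory.
\end{proof}

All parts of Theorem \ref{main} are now proved.

\begin{remark}
The Thom classes over finite complexes determine the homotopy classes of the three maps. Write the source as a sequential colimit of finite spectra $X_k$. Choose these with rational homology in even degrees for $\MSpin^c$ and $\MSpin$, and with cells $S^{m\rho}$ for $\MU_{\RR}$. The degree $-1$ cohomology of each $X_k$ with coefficients in the target is then finite, so the $\lim^1$ term in the Milnor sequence vanishes.
\end{remark}

\end{document}
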